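\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Convergence without integrability in Poincar\'e's perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37G05, 37J40, 37C15, 70K45}
\keywords{formal and analytic conjugacy, normal form, torus action, small divisors,
reversible, Hamiltonian and isochore vector fields}

\begin{abstract}
We prove that two analytic reversible perturbations of a nondegenerate integrable
system are analytically conjugate as soon as they are conjugate by a formal power
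series in the perturbation parameter. The dimension is arbitrary, and no
integrability or Diophantine hypothesis is made on the perturbed systems. It follows
that the formal resonant normal forms along the periodic tori are a complete system
of analytic invariants. For Hamiltonian perturbations, a formal conjugacy converges
if and only if it converges on one section of the torus action, and an example shows
that such a proviso is necessary. We deduce corresponding results for unfoldings of
Hamiltonian and isochore equilibria.
\end{abstract}
\maketitle

\section{Introduction}

A basic question of normal form theory is whether a formal change of variables
between two analytic vector fields can be replaced by a convergent one. In the
presence of small divisors, the classical positive answers concern conjugacy to a
model which is invariant under a torus. Either formal and arithmetic conditions are
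imposed, as in the theorems of R\"ussmann, Bruno and Stolovitch \cite{Ru,Br,St}, or
the system is assumed to be analytically integrable, as in those of Vey, Ito and Zung
\cite{Ve1,Ve2,It,Zu1,Zu2}. Otherwise one expects a negative answer. Birkhoff
normalizations diverge in general \cite{Si,PM2,Kr}, and a single formal class of
resonant vector fields may split into analytic classes which depend on arbitrary
functions \cite{MR}. We will show that the answer is nevertheless positive, without
integrability, in the setting of Poincar\'e's ``general problem of dynamics''
\cite{Po}. The point is to compare two systems with each other, instead of comparing
each with a normal form.

Let $\bbT^n=\bbR^n/2\pi\bbZ^n$, let $U\subset\bbR^n$ be open, and let
\begin{equation}
X_0=\sum_{j=1}^n\omega_j(I)\,\partial/\partial\theta_j
\end{equation}
be an analytic vector field on $\bbT^n\times U$. It is {\it nondegenerate} if
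$\det(\partial\omega/\partial I)$ vanishes nowhere. A {\it perturbation} of $X_0$ is
a family $X=X_\eps$ of vector fields, analytic in $(\theta,I,\eps)$ near
$\bbT^n\times U\times\{0\}$, which equals $X_0$ for $\eps=0$. It is {\it reversible}
if $R_*X=-X$, where $R(\theta,I)=(-\theta,I)$. It is {\it Hamiltonian} if it has a
Hamiltonian function $H(\theta,I,\eps)$ for the standard symplectic form. A {\it
formal conjugacy} from $X$ to another perturbation $X'$ is a formal series
\begin{equation}
\Phi=\id+\sum_{j\geq1}\eps^jW_j,\qquad W_j\in C^\infty(\bbT^n\times U,\bbR^{2n}),
\end{equation}
such that $\Phi_*X=X'$. No bound on the $W_j$ is assumed. We say that $\Phi$ {\it
converges}, or is an {\it analytic conjugacy}, if it is the Taylor series in $\eps$
of a map which is analytic near $\bbT^n\times U\times\{0\}$. Finally, let
$\Sigma=\{\theta=0\}$. This is a section of the torus action by translations in
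$\theta$.

\begin{thm}
\label{thm:main}
Let $X$ and $X'$ be perturbations of a nondegenerate $X_0$.

i) Suppose that both are reversible. If they are formally conjugate, then they are
analytically conjugate. Moreover, every formal conjugacy which commutes with $R$
converges.

ii) Suppose that each of them is reversible or Hamiltonian. If a formal conjugacy
maps $\Sigma$ to itself, or if its restriction to $\Sigma$ converges, then it
converges.
\end{thm}

{\it Remarks.}

1. Part i) applies to all Hamiltonians $h(I)+\eps f(\theta,I,\eps)$ with $h$
nondegenerate and $f$ even in $\theta$. A symplectic formal conjugacy between two such
Hamiltonians gives a symplectic analytic one. For these conjugacies isoenergetic
nondegeneracy suffices, since one may locally replace $H$ by $H+c(H-E)^2$. The planar
circular restricted three-body problem, in Delaunay variables and away from
collisions, is of this type.

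2. The systems in the theorem may have transverse homoclinic orbits or Arnold
diffusion. These phenomena are exponentially small in a power of $1/\eps$, and are
usually said to lie beyond all orders. For reversible systems they are nonetheless
determined by the formal class, and there are no further moduli of Stokes type.
Theorem \ref{thm:invariants} gives a complete system of invariants which can be
computed order by order.

3. It is essential that the $W_j$ are smooth across the resonances
$k\cdot\omega(I)=0$. On the Diophantine tori, all the perturbations considered here
are equivalent to $X_0$, and the corresponding series converge by a theorem of Moser
\cite{Mo}. Theorem \ref{thm:main} gives convergence on open sets, resonance zones
included. It is a statement about families, and says nothing about the formal
classification of a single vector field.

4. The closest earlier result that we know is due to de la Llave \cite{Ll}. He showed
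that a Hamiltonian perturbation for which Poincar\'e's obstructions to integrability
vanish at all orders is analytically integrable. See also \cite{LS} for a related
result at a torus of equilibria. De la Llave's theorem corresponds to the case
$X'=X_0$ of part ii). What is new here is that neither system has to be integrable.

5. Part i) is false with ``Hamiltonian'' in place of ``reversible'' (Proposition
\ref{prop:example}). By part ii), the only possible source of divergence is then a
shift of phases $\theta\mapsto\theta+\sigma(I,\eps)$.

The proof combines two familiar tools. The first is a Newton scheme which doubles the
order at each step, as in \cite{Br}, on complex frequency domains with holes, as in
\cite{Ar}. The second is the use of potential theory in small divisor problems, as in
\cite{PM1,Kr}; we only need the maximum principle. We normalize both systems on
smaller and smaller domains, where any given truncation of the formal conjugacy
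becomes close to the identity. We then run the scheme {\it backwards}, and fill in one
generation of holes at each step. The normalizing maps do not extend to the holes, but
the truncated conjugacy does. The final bound is independent of the order of
truncation.

Section \ref{sec:formal} contains the formal theory, and Section \ref{sec:proof} the
proof of Theorem \ref{thm:main}. In Section \ref{sec:invariants} we construct the
invariants. Section \ref{sec:hamiltonian} treats unfoldings of Hamiltonian equilibria
and gives the counterexample. Section \ref{sec:isochore} treats unfoldings of isochore
(volume preserving) equilibria, where convergence along a single line turns out to
imply convergence.

\section{Formal conjugacy and torus action}
\label{sec:formal}

Convergence is a local question in $I$, so we may take $y=\omega(I)$ as a coordinate
and complexify. We also allow $d\geq0$ extra variables $z$, which are needed only in
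Section \ref{sec:isochore}. Put $p=(y,z)\in\bbC^n\times\bbC^d$. We use the maximum
norm for complex vectors, and write $B(p,r)$ for the open polydisc. For $k\in\bbZ^n$
we put $|k|=\sum|k_j|$ and $\ell_k=k\cdot y$. Let
\[
\bbT_\rho=\{\theta\in\bbC^n/2\pi\bbZ^n:\ |\Im\theta|<\rho\}.
\]
The Fourier coefficients in $\theta$ of a function $f$ are denoted by $\hat f_k$.

In this section and the next one,
\begin{equation}
\label{eqn:X}
X=X_0+P,\qquad X_0=\sum_{j=1}^n y_j\,\partial/\partial\theta_j ,
\end{equation}
where $P$ is holomorphic on $\bbT_\rho\times B\times\{|\eps|<\eps_1\}$ for a polydisc
$B\subset\bbC^{n+d}$, and $P=0$ for $\eps=0$. The same holds for $X'=X_0+P'$.

Write the components of a vector-valued function $W$ along $(\theta,y,z)$ as
$(u,v,w)$. We say that $W$, or the transformation $\id+W$, is {\it marked} if $u=0$
and $w=0$ on $\Sigma$. Thus a transformation is marked when it maps $\Sigma$ to itself
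and preserves $z$ on $\Sigma$. The marked formal transformations form a group. Put
\[
D=y\cdot\partial_\theta,\qquad LW=[X_0,W]=DW-(v,0,0).
\]
Then $\id+W$ conjugates $X$ to $X'$ if and only if
\begin{equation}
\label{eqn:conj}
LW=P'\circ(\id+W)-P-\partial W\cdot P ,
\end{equation}
where $\partial W$ is the Jacobian matrix in $(\theta,p)$. At order $j$ in $\eps$ this
reads
\begin{equation}
\label{eqn:order}
LW_j=G_j .
\end{equation}
Here $G_j$ is a universal finite sum of products. Each product has exactly one factor
which is a derivative, of order less than $j$, of a Taylor coefficient of $P$ or $P'$.
Its other factors are components of $W_1,\dots,W_{j-1}$ or their first derivatives.

\begin{lem}
\label{lem:linear}
Let $G=(G^\theta,G^y,G^z)$ be holomorphic on $\bbT_\rho\times B$, with $B=B(p_0,r)$.

a) The equation $LW=G$ has a marked holomorphic solution on $\bbT_\rho\times B$ if and
only if $\hat G^y_0=0$, $\hat G^z_0=0$, and for every $k\neq0$
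\begin{equation}
\label{eqn:div}
\ell_k\ \text{ divides }\ \hat G^z_k,\qquad
\ell_k^2\ \text{ divides }\ \hat G^y_k+i\ell_k\hat G^\theta_k .
\end{equation}
The solution is unique.

b) There is a constant $C=C(n)$ such that, for $0<s<\min(\rho,r,1)$, this solution
satisfies
\[
\sup_{\bbT_{\rho-s}\times B(p_0,r-s)}|W|\leq Cs^{-n-2}\sup_{\bbT_\rho\times B}|G| .
\]

c) If $p_0$ is real, every marked $C^\infty$ solution on the real part of
$\bbT_\rho\times B$ extends to a holomorphic solution on $\bbT_\rho\times B$.
\end{lem}

{\it Proof}. For $k\neq0$, the equation for the $k$-th Fourier coefficients is
equivalent to
\begin{equation}
\label{eqn:fourier}
-\ell_k^2\hat u_k=\hat G^y_k+i\ell_k\hat G^\theta_k,\qquad
\hat v_k=i\ell_k\hat u_k-\hat G^\theta_k,\qquad i\ell_k\hat w_k=\hat G^z_k .
\end{equation}
For $k=0$ it says that $\hat G^y_0=0$, $\hat G^z_0=0$ and $\hat v_0=-\hat G^\theta_0$.
The marking means that $\hat u_0=-\sum_{k\neq0}\hat u_k$ and
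$\hat w_0=-\sum_{k\neq0}\hat w_k$. This proves necessity and uniqueness, and it proves
uniqueness of smooth solutions too.

If $f$ is holomorphic on $B$ and $k\neq 0$, then
\begin{equation}
\label{eqn:jensen}
\sup_{B(p_0,r-s)}|f|\leq s^{-1}\sup_B|\ell_kf| .
\end{equation}
Indeed, choose $j$ with $k_j\neq0$. On any circle of radius $s$ in the direction
$y_j$, the mean of $\log|\ell_k|$ is at least $\log s$, and $\log|f|$ is subharmonic.
Apply (\ref{eqn:jensen}), with $s/2$ for $s$, first to $i\ell_k\hat v_k=\hat G^y_k$
and $i\ell_k\hat w_k=\hat G^z_k$, and then to
$i\ell_k\hat u_k=\hat G^\theta_k+\hat v_k$. We get
$|\hat W_k|\leq6s^{-2}e^{-\rho|k|}\sup|G|$ on $B(p_0,r-s)$ for $k\neq0$. Summation over
$k$ gives b). The same estimate on slightly smaller domains gives sufficiency in a).

For c), suppose that the hyperplane $\ell_k=0$ meets $B$. It then contains real points
of $B$, because $p_0$ is real. By (\ref{eqn:fourier}), the two functions in
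(\ref{eqn:div}) vanish at these real points, to first and second order respectively.
By the identity theorem they do so on the convex set $B\cap\{\ell_k=0\}$. The
conditions for $k=0$ also extend from the real points. So a) applies.
$\diamondsuit$

By induction on $j$, part c) shows that the coefficients of a marked formal conjugacy
with smooth coefficients extend holomorphically to one and the same domain
$\bbT_\rho\times B$.

Reversible, Hamiltonian and isochore systems have in common that averaging over the
torus produces no drift across the tori. This is all that we will use about them. To
express it, we introduce an auxiliary parameter $t$ and put
\begin{equation}
X^t=X_0+\sum_{k\in\bbZ^n}t^{|k|+1}\hat P_k(p,\eps)e^{ik\cdot\theta},
\end{equation}
so that $X^1=X$. A power series in $t$ will be called {\it graded} if, for each $j$,
its coefficient of $t^j$ is a trigonometric polynomial with harmonics $|k|\leq j$.
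Graded series form an algebra which is stable under differentiation in $(\theta,p)$,
and $X^t$ is graded.

By analogy with \cite{Br}, we say that $X$ satisfies {\it condition (A)} if for every
$J\geq1$ there is a $\bbC^{n+d}$-valued function
\[
F=p+tF_1+\dots+t^JF_J\quad\text{with}\quad X^t(F)=O(t^{J+1}),
\]
where the $F_j$ are trigonometric polynomials whose coefficients are holomorphic in
$(p,\eps)$ outside the hyperplanes $\ell_k=0$, $0<|k|\leq J$.

\begin{lem}
\label{lem:A}
Condition (A) holds in each of the following cases:

1) $R_*X=-X$, where $R(\theta,p)=(-\theta,p)$;

2) $d=0$, and $X$ is Hamiltonian in coordinates $(\theta,I)$ with $y=\omega(I)$;

3) $d=1$, $P^y=0$, $\hat P^z_0=0$, and $X$ preserves a volume form
$\mu=m(z)\,dz\wedge d\theta_1\wedge\dots\wedge d\theta_n$ on each level set of $y$.
\end{lem}

{\it Proof}. This is the usual averaging procedure. In each case $X^t$ belongs to the
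same class as $X$. Suppose that it has been transformed into a graded field of this
class which is independent of $\theta$ modulo $t^j$, where $j\leq J$. Let $Q$ be its
coefficient of $t^j$ minus the mean of that coefficient. Outside the hyperplanes there
is a unique $V$ of mean zero with $[X_0,V]=Q$, and its harmonics satisfy $|k|\leq j$.
The pull-back by $\exp(t^jV)$ is graded, and is independent of $\theta$ modulo
$t^{j+1}$.

This pull-back stays in the class. In case 1), $R_*V=V$ by uniqueness. In case 2), if
$f$ is the Hamiltonian of mean zero of $Q$, then $D^{-1}f$ is a Hamiltonian of $V$. In
case 3), $V^y=0$ and $D(\operatorname{div}V)=\operatorname{div}Q=0$, so $V$ is
divergence free. For any other divergence free field $Y$ with $Y^y=0$, the form
$i_{[V,Y]}\mu=d(i_Vi_Y\mu)$ is exact, so the $z$-component of $[V,Y]$ has mean zero.

Finally, in each of the three classes a field which is independent of $\theta$ has no
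$p$-component. So after $J$ steps $p$ is a first integral modulo $t^{J+1}$, and we
transport it back. $\diamondsuit$

For reversible systems the marking can always be achieved.

\begin{lem}
\label{lem:reversible}
If two reversible perturbations are conjugate by a formal transformation $\Phi$, then
they are conjugate by a formal transformation $\Psi$ which commutes with $R$. If
$\Phi$ is symplectic, so is $\Psi$. If $H'\circ\Phi=H$ for two $R$-invariant functions
$H,H'$, then $H'\circ\Psi=H$.
\end{lem}

{\it Proof}. The transformation $R\Phi R$ is also a conjugacy. Hence
$\Gamma=\Phi^{-1}R\Phi R$ preserves $X$, and $R\Gamma R=\Gamma^{-1}$. Since
$\Gamma=\id+O(\eps)$, we have $\Gamma=\exp Y$ for a unique formal vector field
$Y=O(\eps)$. Then $R_*Y=-Y$. The Lie derivative along $Y$ is the logarithm of
$\Gamma^*$, so $Y$ preserves every tensor which $\Gamma$ preserves. Put
$\Psi=\Phi\circ\exp(Y/2)$. Then $R\Psi R=\Phi\circ\Gamma\circ\exp(-Y/2)=\Psi$. The last
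two assertions hold because $\Gamma$ then preserves the symplectic form, respectively
$H$. $\diamondsuit$

\section{Convergence of formal conjugacies}
\label{sec:proof}

Theorem \ref{thm:main} will follow from its holomorphic version.

\begin{prop}
\label{prop:main}
Let $X$ and $X'$ be as in (\ref{eqn:X}) and satisfy condition (A). Let $\Phi$ be a
formal conjugacy from $X$ to $X'$ with coefficients holomorphic on
$\bbT_\rho\times B$, and let $p_0\in B$. Suppose that $\Phi$ is marked, or that its
restriction to $\Sigma$ converges near $(p,\eps)=(p_0,0)$. Then $\Phi$ converges in a
complex neighborhood of $\bbT^n\times\{p_0\}\times\{0\}$.
\end{prop}

We first reduce to the marked case. Suppose that
\[
\Phi(0,p)=(u(p,\eps),\,y+v(p,\eps),\,z+w(p,\eps))
\]
converges. The map $p\mapsto(y+v,z)$ is invertible near $p_0$ for small $\eps$. So
there is a holomorphic map
\begin{equation}
\label{eqn:twist}
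S(\theta,y,z)=(\theta+\sigma(p,\eps),\,y,\,z+\tau(p,\eps)),\qquad \sigma,\tau=O(\eps),
\end{equation}
with $S(0,y+v,z)=\Phi(0,p)$. Then $S^{-1}\Phi$ is a marked conjugacy from $X$ to
$S^*X'$. The map $S$ preserves $y$ and $X_0$ and commutes with the torus action. Hence
$(S^*X')^t=S^*((X')^t)$, and $S^*X'$ satisfies (A) on a smaller polydisc. From now on
$\Phi$ is marked.

The domains in the proof are built from circles which avoid the resonances. Fix
$\xi\in\bbR^n$ and $0<\gamma\leq1$ such that $|\xi|\leq1$ and
$|k\cdot\xi|\geq\gamma|k|^{-n}$ for all $k\neq0$.

\begin{lem}
\label{lem:circle}
For every $y\in\bbC^n$, $r>0$ and integer $K\geq1$, there is $\varrho\in(0,r)$ such
that
\[
|k\cdot(y+\zeta\xi)|\geq\gamma r(3K)^{-2n}\quad\text{whenever }\ |\zeta|=\varrho,\
0<|k|\leq K .
\]
\end{lem}

{\it Proof}. Write $k\cdot(y+\zeta\xi)=(k\cdot\xi)(\zeta-\zeta_k)$. The numbers
$|\zeta_k|$ cut $(0,r)$ into at most $(3K)^n$ intervals. If $\varrho$ is the midpoint
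of a longest one, then $|\zeta-\zeta_k|\geq\frac12r(3K)^{-n}$. $\diamondsuit$

Put $\nu=2n+d$, $M=2^{\nu+2}$, $\alpha=\rho/4$ and $K_m=2^{m+1}$. Choose
$0<r_0<\min(1,\alpha/4)$ so that the closure of $B(p_0,4r_0)$ lies in $B$, and define
\begin{equation}
r_{m+1}=\frac{\gamma\, r_m}{M(3K_m)^{2n+1}} .
\end{equation}
Thus $\log(1/r_m)=O(m^2)$. We define sets $Y_m\subset B$ by $Y_0=\{p_0\}$ and
\begin{equation}
Y_{m+1}=\{p\in Y_m(3r_m):\ |k\cdot y|\geq\gamma r_m(3K_m)^{-2n}\ \text{ for }\
0<|k|\leq K_m\},
\end{equation}
where $Y_m(s)$ denotes the union of the polydiscs $B(p,s)$ with $p\in Y_m$. Put
\[
\Omega_m(s)=\bbT_{\alpha+s}\times Y_m(s).
\]
The lower bound in the definition of $Y_{m+1}$ equals $3MK_mr_{m+1}$. Therefore
\begin{equation}
\label{eqn:domains}
\begin{array}{l}
\Omega_{m+1}(6r_{m+1})\subset\Omega_m(4r_m),\\[2pt]
\ell_k\neq0\ \text{ on }\ \Omega_{m+1}(6r_{m+1})\ \text{ for }\ 0<|k|\leq K_m .
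\end{array}
\end{equation}

\begin{lem}
\label{lem:newton}
Let $X$ satisfy (A), and let $\eps_0>0$ be small enough. For $m\geq0$ there are vector
fields $X^{(m)}=X_0+P^{(m)}$ on $\Omega_m(4r_m)$ and marked maps $g_m=\id+V_m$ on
$\Omega_{m+1}(5r_{m+1})$, holomorphic also in $|\eps|<\eps_0$, such that:

a) $X^{(0)}=X$, $X^{(m+1)}=g_m^*X^{(m)}$, and $P^{(m)}$ and $V_m$ vanish for $\eps=0$;

b) $|V_m|\leq r_{m+1}/(4M)$;

c) $|P^{(m)}|\leq\delta_m$, where $\delta_mr_m^{-b}\to0$ for every $b>0$.
\end{lem}

{\it Proof}. We carry out the construction for $X^t$, and put $t=1$ at the end. Let
$T_m=\exp(\alpha/(m+1))$. The inductive hypothesis is that $P^{(m)}$ is graded, is
$O(t^{2^m})$, and is holomorphic and bounded by $\delta_m$ for
\[
(\theta,p)\in\Omega_m(4r_m),\qquad |\eps|<\eps_0,\qquad |t|<T_m .
\]
Since $2\alpha+4r_0<\rho$, this holds for $m=0$ with $\delta_0=O(\eps_0)$.

Write $a=2^m$ and $r=r_{m+1}$, and note that $a\leq1/r$. Let $Q$ be the Taylor
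polynomial of $P^{(m)}$ in $t$ of degree $2a-1$. It has $a$ terms, so
$|Q|\leq a\delta_m$, and its harmonics satisfy $|k|<K_m$. Put
$\bar Q=(0,\hat Q^y_0,\hat Q^z_0)$. By (\ref{eqn:domains}) and Lemma
\ref{lem:linear}, there is a unique marked solution $V=V_m$ of
\[
LV=Q-\bar Q
\]
on $\Omega_{m+1}(6r)$. It is graded and $O(t^a)$, and
$|V|\leq2Cr^{-n-3}\delta_m$ on $\Omega_{m+1}(5r)$. Assume for the moment that
\begin{equation}
\label{eqn:small}
\delta_m\leq c\,r_{m+1}^{\,n+4},
\end{equation}
where $c>0$ is a small constant which depends only on $n$ and $d$. Then b) holds, and
the operator norm of $\partial V$ is at most $1/2$ on $\Omega_{m+1}(4r)$. On this
domain $g_m^*X^{(m)}=X_0+P^{(m+1)}$, where
\begin{equation}
P^{(m+1)}=(1+\partial V)^{-1}\bigl(P^{(m)}\circ g_m-Q+\bar Q\bigr).
\end{equation}
This field is graded, is bounded by $6a\delta_m$ for $|t|<T_m$, and is congruent to
$\bar Q$ modulo $t^{2a}$.

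We claim that $\bar Q=0$. Take $F$ from condition (A) with $J=K_m$. The formal series
in $t$
\[
F\circ g_0\circ\dots\circ g_m=p+\sum_{j\geq1}t^j\tilde F_j
\]
is defined on $\Omega_{m+1}(4r)$, and is a first integral of $X_0+\bar Q$ modulo
$t^{2a}$. If $t^j(0,\beta)$ were the lowest nonzero term of $\bar Q$, we would have
$D\tilde F_j+\beta=0$. Taking the mean in $\theta$ gives $\beta=0$, a contradiction.

So $P^{(m+1)}=O(t^{2a})$. By the Schwarz lemma in $t$, the inductive hypothesis holds
for $m+1$ with
\begin{equation}
\delta_{m+1}=6\cdot2^m\exp\Bigl(-\frac{\alpha\,2^{m+1}}{(m+1)(m+2)}\Bigr)\,\delta_m .
\end{equation}
The ratios $\delta_m/\delta_0$ defined by this recursion do not depend on $\eps_0$, and
their logarithms are at most $O(m^2)-\alpha2^m/(m+1)^2$. Since
$\log(1/r_m)=O(m^2)$, this gives c). It also shows that (\ref{eqn:small}) holds for all
$m$ once $\eps_0$, and with it $\delta_0$, is small enough. $\diamondsuit$

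By b) and Cauchy's inequalities, for $x\in\Omega_{m+1}(4r_{m+1})$ the map
$x'\mapsto x-V_m(x')$ is a contraction of the closed polydisc of radius $r_{m+1}/2$
about $x$. So $g_m^{-1}$ is holomorphic on $\Omega_{m+1}(4r_{m+1})$ for
$|\eps|<\eps_0$, and
\begin{equation}
\label{eqn:inverse}
|g_m^{-1}-\id|\leq r_{m+1}/(4M).
\end{equation}

{\it Proof of Proposition \ref{prop:main}}. Apply Lemma \ref{lem:newton} to $X$ and to
$X'$, with the same $\eps_0$ and $\delta_m$. We put primes on the objects which belong
to $X'$. Define formal series in $\eps$ by
\begin{equation}
\Phi_0=\Phi,\qquad \Phi_{m+1}=(g'_m)^{-1}\circ\Phi_m\circ g_m .
\end{equation}
All these transformations are $\id+O(\eps)$, so formal composition involves only
products and derivatives of coefficients. Hence $\Phi_m$ is a marked formal conjugacy
from $X^{(m)}$ to $(X')^{(m)}$, and its coefficients are holomorphic on the whole of
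$\Omega_m(4r_m)$.

Fix an integer $N\geq1$. For a scalar series $f=\sum f_j\eps^j$ put
\[
\|f\|=\sum_{j=0}^N|f_j|\,(\eps_0/2)^j ,
\]
and for a vector take the maximum over its components. This is a submultiplicative norm
on $\bbC[\eps]/(\eps^{N+1})$. If $f$ is holomorphic and bounded by $\kappa$ for
$|\eps|<\eps_0$, then $\|f\|\leq2\kappa$. Cauchy's inequalities and the maximum
principle hold for holomorphic functions with values in this normed space. In
particular, let the coefficients of $f$ be holomorphic on the polydisc
$B(x,r)\subset\bbC^\nu$, and let $h=O(\eps)$ satisfy $\|h\|\leq r/2$. Then Taylor's
formula gives
\begin{equation}
\label{eqn:subst}
\|f(x+h)\|\leq2^\nu\sup_{B(x,r)}\|f\| .
\end{equation}

Let $\Delta_m=\bbT_{\alpha-2r_m}\times Y_m(2r_m)$. We will prove, by descending
induction on $m$, that
\begin{equation}
\label{eqn:claim}
\sup_{\Delta_m}\|\Phi_m-\id\|\leq r_m/(4M)\qquad\text{for all }m\geq0 .
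\end{equation}

{\it The estimate holds for large $m$}. The coefficients $W_1,\dots,W_N$ of $\Phi_m$
satisfy (\ref{eqn:order}), with $P^{(m)}$ and $(P')^{(m)}$ in place of $P$ and $P'$.
Estimate $G_1,W_1,\dots,G_N,W_N$ in turn on the domains $\Omega_m(s)$, using Cauchy's
inequalities for $G_j$ and Lemma \ref{lem:linear} b) for $W_j$. Let $s$ decrease from
$4r_m$ to $2r_m$ in $2N$ equal steps. Every term of $G_j$ has a factor which comes from
$P^{(m)}$ or $(P')^{(m)}$. So, when $\delta_m\leq1$,
\[
\sup_{\Omega_m(2r_m)}\|\Phi_m-\id\|\leq C_N\,\delta_m\,r_m^{-b_N},
\]
with $C_N$ and $b_N$ independent of $m$. By Lemma \ref{lem:newton} c),
(\ref{eqn:claim}) holds for all $m$ beyond some bound which depends on $N$.

{\it From $m+1$ to $m$, away from the resonances}. Assume (\ref{eqn:claim}) for $m+1$,
and put $r=r_{m+1}$ and $\kappa=r/(4M)$. Let $x\in\bbT_{\alpha-2r_m}\times Y_{m+1}$.
The polydisc $B(x,r)$ lies in $\Delta_{m+1}$. We evaluate
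$\Phi_m=g'_m\circ\Phi_{m+1}\circ g_m^{-1}$ at $x$ in three stages. By
(\ref{eqn:inverse}), the series $h_1=g_m^{-1}(x)-x$ has norm at most $2\kappa$. By
(\ref{eqn:subst}) and the inductive hypothesis, $h_2=\Phi_{m+1}(x+h_1)-x$ has norm at
most $(2+2^\nu)\kappa\leq r/2$. By (\ref{eqn:subst}) again,
\begin{equation}
\label{eqn:outside}
\begin{split}
\|\Phi_m(x)-x\|&=\|h_2+V'_m(x+h_2)\|\\
&\leq(2+2^\nu+2^{\nu+1})\kappa\leq r/4\leq r_m/(4M).
\end{split}
\end{equation}

{\it Filling in the resonances}. Let $(\theta,p)\in\Delta_m$. Apply Lemma
\ref{lem:circle} with $r_m$ and $K_m$. The closed disc
\[
\{(\theta,\,y+\zeta\xi,\,z):\ |\zeta|\leq\varrho\}
\]
lies in $\bbT_{\alpha-2r_m}\times Y_m(3r_m)$, where the coefficients of $\Phi_m$ are
holomorphic. Its boundary lies in $\bbT_{\alpha-2r_m}\times Y_{m+1}$, where
(\ref{eqn:outside}) holds. The maximum principle gives the same bound at its center.
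This proves (\ref{eqn:claim}).

For $m=0$, neither the domain nor the bound in (\ref{eqn:claim}) depends on $N$. Hence
the coefficients of $\Phi$ satisfy $|W_j|\leq(2/\eps_0)^j$ on $\Delta_0$ for all $j$,
and $\Phi$ converges there for $|\eps|<\eps_0/2$. $\diamondsuit$

{\it Proof of Theorem \ref{thm:main}}. Work near one torus, in the coordinates
$(\theta,y)$, with $d=0$. By Lemma \ref{lem:A}, both systems satisfy (A). In part ii),
$\Phi$ is marked, or becomes marked after composition with the inverse of a real
analytic map (\ref{eqn:twist}). Its coefficients then extend to a fixed complex domain
by Lemma \ref{lem:linear} c), and it converges by Proposition \ref{prop:main}. The sums
obtained near different tori agree, since they have the same Taylor series.

If $\Phi$ commutes with $R$, then the $\theta$-component of $\Phi-\id$ is odd in
$\theta$, so $\Phi$ maps $\Sigma$ to itself. Thus part i) follows from part ii) and
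Lemma \ref{lem:reversible}. $\diamondsuit$

\section{A complete system of invariants}
\label{sec:invariants}

In this section $\omega(I)=I=y$ and $d=0$. For $y_0\in U\cap\bbQ^n$, the torus
$\{y=y_0\}$ is filled with periodic orbits of $X_0$ (with equilibria if $y_0=0$). Let
$\cO_{y_0}$ be the ring of formal power series in $y-y_0$ with coefficients in
$C^\infty(\bbT^n)$.

\begin{prop}
\label{prop:nf}
Let $X$ be a perturbation of $X_0$ and let $y_0\in U\cap\bbQ^n$. There is a unique
marked transformation $\id+\sum\eps^jW_j$, with $W_j\in\cO_{y_0}^{2n}$, which takes $X$
to a second order equation
\[
\dot\theta=y,\qquad \dot y=F(\theta,y,\eps),\qquad F\in\eps\,\cO_{y_0}^n[[\eps]],
\]
where
\begin{equation}
\label{eqn:nf}
\hat F_k=0\ \text{ if }\ k\cdot y_0\neq0,\qquad
(k\cdot\partial_y)^2\hat F_k=0\ \text{ for all }k .
\end{equation}
\end{prop}

{\it Proof}. By (\ref{eqn:conj}), the equation at order $j$ prescribes $LW_j-(0,F_j)$
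in terms of lower order data. So it is enough to show that each $G\in\cO_{y_0}^{2n}$
can be written uniquely as $LW+(0,F)$, with $W$ marked and $F$ subject to
(\ref{eqn:nf}).

For $k=0$ we must take $\hat v_0=-\hat G^\theta_0$ and $\hat F_0=\hat G^y_0$. For
$k\neq0$ the equations are $\hat v_k=i\ell_k\hat u_k-\hat G^\theta_k$ and
\[
-\ell_k^2\hat u_k+\hat F_k=\hat G^y_k+i\ell_k\hat G^\theta_k .
\]
If $k\cdot y_0\neq0$, then $\ell_k$ is invertible, and $|k\cdot y_0|$ is bounded below
because $y_0$ is rational. If $k\cdot y_0=0$, take orthonormal coordinates centered at
$y_0$, the first of which is proportional to $\ell_k$. Then $\hat F_k$ must be the part
of the right-hand side of degree at most one in this coordinate, and $\hat u_k$ is
determined. In both cases, each Taylor coefficient of the solution is a combination of
a fixed finite set of Taylor coefficients of $\hat G_k$, with weights of polynomial
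growth in $k$. So the Fourier series define elements of $\cO_{y_0}$. The marking
determines $\hat u_0$. $\diamondsuit$

We call $F$ the {\it resonant normal form} of $X$ at $y_0$, and denote it by
$F(X,y_0)$. It is a formal series, and we make no claim about its convergence.

\begin{thm}
\label{thm:invariants}
Two reversible perturbations $X,X'$ of $X_0$ are analytically conjugate if and only if
\begin{equation}
\label{eqn:equal}
F(X,y_0)=F(X',y_0)\qquad\text{for all }\ y_0\in U\cap\bbQ^n .
\end{equation}
For two Hamiltonian perturbations, (\ref{eqn:equal}) holds if and only if the vector
fields have an analytic conjugacy which preserves $\Sigma$.
\end{thm}

{\it Proof}. A marked conjugacy gives (\ref{eqn:equal}), by the uniqueness in
Proposition \ref{prop:nf}. In the reversible case any conjugacy gives a marked one, by
Lemma \ref{lem:reversible}.

Conversely, (\ref{eqn:equal}) gives at each rational $y_0$ a marked conjugacy
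$\Phi_{y_0}$ with coefficients in $\cO_{y_0}$. Let $B$ be a small polydisc centered at
a point of $U$. Suppose that we have marked holomorphic solutions $W_1,\dots,W_{j-1}$
of (\ref{eqn:order}) on $\bbT_\rho\times B$. The operator $L$ is injective on marked
elements of $\cO_{y_0}^{2n}$. So the Taylor series of these solutions at any rational
$y_0\in B$ are the first coefficients of $\Phi_{y_0}$. Consequently the equation $LW=G$
with $G=G_j$ is solvable in $\cO_{y_0}^{2n}$ at every rational point of $B$.

This implies $\hat G^y_0=0$. If the hyperplane $\ell_k=0$ meets $B$, it contains a
rational point of $B$. The Taylor series of $\hat G^y_k+i\ell_k\hat G^\theta_k$ at that
point is divisible by $\ell_k^2$. Since $B\cap\{\ell_k=0\}$ is connected,
(\ref{eqn:div}) holds on $B$, and Lemma \ref{lem:linear} provides $W_j$.

By uniqueness, the $W_j$ are real and agree on the overlaps of different polydiscs.
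They define a marked formal conjugacy on $\bbT^n\times U$, which converges by Theorem
\ref{thm:main}. $\diamondsuit$

\section{The Hamiltonian case}
\label{sec:hamiltonian}

Near an equilibrium the distance to the origin plays the role of $\eps$. If the
eigenvalues are taken as parameters, no twist condition is needed. Let
$x=(x',x'')\in\bbR^n\times\bbR^n$ be canonical coordinates, and let $\lambda$ range
over an open set $U\subset\bbR^n$. By an {\it unfolding} we mean a function, analytic
in $(x,\lambda)$ near $\{0\}\times U$, of the form
\[
H_\lambda(x)=\frac12\sum_{j=1}^n\lambda_j\bigl((x'_j)^2+(x''_j)^2\bigr)+O(|x|^3).
\]

\begin{thm}
\label{thm:birkhoff}
Let $H_\lambda$ and $H'_\lambda$ be unfoldings which are even in the momenta $x''$.
Suppose that $H'_\lambda\circ\Phi_\lambda=H_\lambda$, where
$\Phi_\lambda=\id+O(|x|^2)$ is a formal symplectic transformation whose coefficients
are $C^\infty$ functions of $\lambda\in U$. Then there is such a transformation which is
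analytic in $(x,\lambda)$ near $\{0\}\times U$.
\end{thm}

{\it Proof}. By the argument of Lemma \ref{lem:reversible}, we may assume that
$\Phi_\lambda$ commutes with $(x',x'')\mapsto(x',-x'')$. It is then the time-one map of
a formal Hamiltonian $S(x,\lambda)=O(|x|^3)$ which is odd in $x''$. Introduce angles
$\psi\in\bbT^n$ conjugate to $\lambda$, and regard
\[
\eps^{-2}H_\lambda(\eps x),\qquad\eps^{-2}H'_\lambda(\eps x),\qquad
\eps^{-2}S(\eps x,\lambda)
\]
as Hamiltonians in $(x,\psi,\lambda)$. The time-one map $\Psi$ of the third is a formal
conjugacy between the first two. Its $x$-component is $\eps^{-1}\Phi_\lambda(\eps x)$.

Pass to action-angle variables, $x'_j-ix''_j=\sqrt{2I_j}\,e^{i\theta_j}$ with $I_j>0$.
The unperturbed Hamiltonian is $\lambda\cdot I$, and its frequency map
$(I,\lambda)\mapsto(\lambda,I)$ is nondegenerate. Both perturbations are reversible
under $(\theta,\psi)\mapsto(-\theta,-\psi)$, and $\Psi$ commutes with this involution.
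By Theorem \ref{thm:main}, $\Psi$ converges.

Let $\Phi^{(j)}_\lambda$ be the homogeneous part of degree $j$ of $\Phi_\lambda$. Fix
$\lambda_0\in U$ and a point $x_0$ with all actions positive. We have just shown that
the $\Phi^{(j)}_\lambda(x)$ extend holomorphically to a fixed complex polydisc about
$(x_0,\lambda_0)$, where they are bounded by $C^j$. They are polynomials of degree $j$
in $x$. Expanding them about $x_0$ and using Cauchy's inequalities, we find a bound
$C_1^j$ for $|x|\leq1$. By homogeneity, $\Phi_\lambda$ converges for $|x|<1/C_1$ and
$\lambda$ near $\lambda_0$. $\diamondsuit$

We now show that the condition on $\Sigma$ in Theorem \ref{thm:main} ii) cannot be
arranged in general.

\begin{prop}
\label{prop:example}
There are two entire Hamiltonian perturbations of a nondegenerate quadratic Hamiltonian
with four degrees of freedom which are conjugate by a symplectic formal transformation,
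but whose vector fields are not analytically conjugate.
\end{prop}

{\it Proof}. Take angles $\theta,\varphi\in\bbT^2$ with conjugate actions
$I,J\in\bbR^2$. For $m\geq1$ put $k_m=(m,-1)$ and $J_m=(1/m,1)$. Then
$k_m\cdot J_m=0$, and $|k_l\cdot J_m|\geq1/m$ for $l\neq m$. Consider the formal series
\[
s(J,\eps)=\sum_{j\geq1}j!\,\eps^j\prod_{l<j}\frac{k_l\cdot J}{k_l\cdot J_j},
\]
and let $s_m$ be the sum of its first $m$ terms. Note that $s-s_m$ is divisible by
$\eps^{m+1}(k_m\cdot J)$. Put
\[
H=I\cdot J+\eps\sum_{m\geq1}a_m\cos(k_m\cdot\theta),\qquad
H'=I\cdot J+\eps\sum_{m\geq1}a_m\cos(k_m\cdot\theta+ms_m),
\]
where the $a_m>0$ decrease so fast that both functions are entire.

The formal time-one map of the Hamiltonian $sI_1$ shifts $\theta_1$ by $s$ and fixes
$\theta_2,I,J$. It transforms $H$ into
\[
H''=I\cdot J+\eps\sum_{m\geq1}a_m\cos(k_m\cdot\theta+ms).
\]
Each Taylor coefficient of $H''-H'$ in $\eps$ is a finite sum of terms
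$(k_m\cdot J)\,q(J)\,e^{\pm ik_m\cdot\theta}$, with $q$ a polynomial. So
$H''-H'=J\cdot\partial_\theta S$ for a real formal series $S(\theta,J,\eps)=O(\eps)$
with entire coefficients. The time-one map of $S$ fixes $\theta,J$ and replaces $I$ by
$I-\partial_\theta S$. It transforms $H''$ into $H'$.

Suppose now that there is an analytic conjugacy $\Phi$ from the vector field of $H$ to
that of $H'$, near the torus $I=0$, $J=(0,1)$. Let $u$ be the $\theta$-component of
$\Phi-\id$. It is holomorphic and bounded for $|\eps|<\eps_0$ on a fixed neighborhood
of this torus. For large $m$, consider the orbit of $H$ through
$x_m=(\theta,\varphi,I,J)=(0,0,0,J_m)$. Along it
\[
J=J_m,\qquad\theta=tJ_m,\qquad \dot I=\eps\sum_{l\neq m}a_lk_l\sin(t\,k_l\cdot J_m).
\]
Hence $I=O(\eps)$ uniformly in time. For real $\eps$ which is small enough, depending
on $m$, the orbit stays in a compact part of the domain of $\Phi$.

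Its image is an orbit of $H'$ which remains at bounded distance from it in the
universal cover. On the image $\dot\theta=J$ is constant, so $J=J_m$ and
$\theta=u(x_m,\eps)+tJ_m$. The time average of $\dot I$ on the image is therefore
\[
\eps a_mk_m\sin\bigl(k_m\cdot u(x_m,\eps)+ms_m(J_m,\eps)\bigr).
\]
It must vanish, because $I$ is bounded. The argument of the sine tends to $0$ with
$\eps$, so $k_m\cdot u(x_m,\eps)=-ms_m(J_m,\eps)$ identically in $\eps$. The
coefficient of $\eps^m$ on the right is $-m\cdot m!$. On the left it is
$O(m\,\eps_0^{-m})$ by Cauchy's inequalities. This is impossible for large $m$.
$\diamondsuit$

\section{The isochore case}
\label{sec:isochore}

The theorems of Vey \cite{Ve2} and Zung \cite{Zu1} on isochore vector fields in
$\bbC^{n+1}$ assume that there are $n$ independent commuting fields. The following
criterion assumes no symmetry. Let $\lambda$ range over an open subset $U$ of the
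hyperplane $\lambda_0+\dots+\lambda_n=0$ in $\bbC^{n+1}$, where $n\geq1$. An {\it
isochore unfolding} is a family of divergence free vector fields
\[
X_\lambda=\sum_{j=0}^n\lambda_jx_j\,\partial/\partial x_j+O(|x|^2)
\]
which is holomorphic in $(x,\lambda)$ near $\{0\}\times U$. Convergence of a series in
$x$ is understood to be locally uniform in $\lambda$.

\begin{thm}
\label{thm:isochore}
Let $\Phi_\lambda=\id+O(|x|^2)$ be a formal conjugacy between two isochore unfoldings,
with coefficients holomorphic in $\lambda\in U$. If its restriction to the line
$x_0=\dots=x_n$ converges, then $\Phi_\lambda$ converges.
\end{thm}

{\it Proof}. For $1\leq j\leq n$ and $z$ near $1$, put
\[
y_j=-i\lambda_j,\qquad x_j=\eps ze^{i\theta_j},\qquad
x_0=\eps ze^{-i(\theta_1+\dots+\theta_n)} .
\]
Both unfoldings take the form (\ref{eqn:X}) with $d=1$ and $P^y=0$. They preserve
$\mu=z^n\,dz\wedge d\theta_1\wedge\dots\wedge d\theta_n$. The form
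$i_{X_\lambda}(dx_0\wedge\dots\wedge dx_n)$ is closed on a ball, hence exact. So its
integral over each torus $\{z=\mathrm{const},\ \theta\in\bbT^n\}$ vanishes, which means
that $\hat P^z_0=0$. By Lemma \ref{lem:A}, both fields satisfy (A).

In these coordinates $\Phi_\lambda$ becomes a formal conjugacy $\id+O(\eps)$ with
holomorphic coefficients, and $\Sigma$ lies over the line $x_0=\dots=x_n$. By
Proposition \ref{prop:main} this conjugacy converges. Thus the homogeneous part of
degree $j$ of $\Phi_\lambda$ is bounded by $C^j$ on a fixed open subset of
$\bbC^{n+1}$, locally uniformly in $\lambda$. The last paragraph of the proof of
Theorem \ref{thm:birkhoff} now gives the result. $\diamondsuit$

\end{document}
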